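\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}

\newcommand{\bG}{\mathbf{\Gamma}}
\newcommand{\bR}{\mathbf{R}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\CSP}{\operatorname{CSP}}
\newcommand{\VCSP}{\operatorname{VCSP}}

\title{\Large\bf Ineffectiveness of Structural Restrictions via Graph Coloring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A hybrid Constraint Satisfaction Problem (CSP) asks for a homomorphism to a fixed template from a structure that belongs to a prescribed class. Kolmogorov, Rol\'inek and Takhanov determined which classes closed under inverse homomorphisms can turn an NP-hard CSP into a tractable one. Their criterion is boundedness of the chromatic number, and their proof applies the algebraic theory of CSPs to an auxiliary ``lifted'' language.

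We give a one-page proof of the hardness half of this criterion that uses neither the lifted language nor any algebraic hardness theorem. It is a single explicit reduction from $K$-coloring, for a loopless graph $K$ that contains a triangle, and its only outside ingredient is the Hell--Ne\v{s}et\v{r}il theorem. We also prove the converse half and the extension to conservative valued languages, the latter with one hypothesis removed.
\end{abstract}

\section{Introduction}

The \emph{constraint satisfaction problem} (CSP) asks whether one finite relational structure $\bR$ maps homomorphically to another structure $\bG$. In its valued version (VCSP) the relations of $\bG$ are replaced by cost functions, and the total cost is to be minimized.

The best understood special case fixes the template $\bG$. Hell and Ne\v{s}et\v{r}il~\cite{HN} classified its complexity for undirected graphs, and Feder and Vardi~\cite{FV} conjectured that it is always tractable or NP-hard. Bulatov, Jeavons and Krokhin~\cite{BJK} proposed an algebraic borderline, which Siggers~\cite{Siggers} expressed by one operation of arity six. The conjecture was proved by Bulatov~\cite{Bul17} and Zhuk~\cite{Zhuk}. One may instead confine $\bR$ to a class $\cH$ and leave $\bG$ free, as in the work of Grohe~\cite{Grohe}.

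Kolmogorov, Rol\'inek and Takhanov~\cite{KRT} studied the \emph{hybrid} problem, in which both restrictions are imposed. Their main theorem says that if $\cH$ is closed under inverse homomorphisms and has unbounded chromatic number, then confining the input to $\cH$ does not make any hard template easier.

\medskip\noindent{\bf Related work.}
The proof in~\cite{KRT} builds from $\bG$ and $\bR\in\cH$ a lifted language, with a copy of the domain for each element of $\bR$, and reduces its CSP to the hybrid problem. It then applies Siggers' hardness theorem to this language, restricts the resulting operations to the copies of the domain, and uses the restrictions as colors. Takhanov~\cite{Tak} developed this method further.

Inputs that map to one fixed structure have also been studied as \emph{restricted homomorphism problems}. Brewster and Graves~\cite{BG} settled the case of undirected graphs. Guzm\'an-Pro and Martin~\cite{GM} used products and exponential structures to turn such problems into ordinary CSPs, and showed by a pigeonhole argument that hard digraph CSPs stay hard on acyclic inputs. Their argument is the closest to ours. It can be adapted to the setting of~\cite{KRT}, but it too applies the algebraic hardness theorem to an auxiliary template. That theorem rests on the reduction theory of~\cite{BJK} and on an algebraic strengthening of the Hell--Ne\v{s}et\v{r}il theorem~\cite{Bul05}.

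\medskip\noindent{\bf Our results.}
We show that this algebraic layer is unnecessary. From $\bG$ and $\bR$ we define a graph $K$, and we reduce $K$-coloring directly to the hybrid problem. Projections form a triangle in $K$, and a large chromatic number of $\bR$ rules out loops. The Hell--Ne\v{s}et\v{r}il theorem, in its original form, finishes the proof. Siggers' hardness theorem is not assumed; it comes out as the case where $\cH$ contains all structures.

The ingredients have earlier sources. Coloring the elements of $\bR$ by operations is the idea of~\cite{KRT}, and taking a product with $\bR$ is used in~\cite{GM}. Reading a 6-ary identity as a loop in a graph with a triangle is due to Siggers~\cite{Siggers}. Our graph and gadget are versions, indexed by the elements of $\bR$, of the free structure and gadget of Barto, Bul\'in, Krokhin and Opr\v{s}al~\cite{BBKO}. Our contribution is to combine these into one elementary reduction.

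For completeness we also prove the other two main theorems of~\cite{KRT}. There we keep the original constructions and shorten the arguments. In the valued theorem we drop the assumption that $\cH$ does not restrict unary relations.

\medskip\noindent{\bf Organization.}
Sec.~\ref{sec:prelim} contains the definitions and Sec.~\ref{sec:results} the statements. The proof of the main theorem, Theorem~\ref{thm:main}, occupies Sec.~\ref{sec:graph} and~\ref{sec:main}, which are independent of the other proofs. Theorems~\ref{thm:eff} and~\ref{thm:val} are proved in Sec.~\ref{sec:eff} and~\ref{sec:val}.

\section{Preliminaries}\label{sec:prelim}

We write $[n]=\{1,\dots,n\}$. A problem is \emph{tractable} if it has a polynomial-time algorithm. Structures are finite and have $k\ge1$ relations, of arities $n_1,\dots,n_k\ge1$. Structures, languages and classes that appear together have the same signature, unless we define otherwise.

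\subsection{Fixed template CSP and VCSP}

A \emph{homomorphism} from $\bR=(V,r_1,\dots,r_k)$ to $\bG=(D,\varrho_1,\dots,\varrho_k)$ is a map $V\to D$ that sends each tuple of $r_i$ into $\varrho_i$, for all $i\in[k]$. We write $\bR\to\bG$ if there is one. For a fixed \emph{language} $\bG$, the problem $\CSP(\bG)$ is to decide whether $\bR\to\bG$ for a given $\bR$. A \emph{graph} is a structure with one symmetric binary relation.

\begin{theorem}[\cite{HN}]\label{thm:HN}
Let $K$ be a finite graph that has no loops and is not bipartite. Then $K$-coloring, the problem of deciding whether $G\to K$ for a given graph $G$, is NP-complete.
\end{theorem}

A \emph{valued language} is a tuple $\bG=(D,f_1,\dots,f_k)$ with $f_i\colon D^{n_i}\to\mathbb{Q}\cup\{\infty\}$. It is \emph{conservative} if every unary function $D\to\{0,1\}$ is among the $f_i$. An instance of $\VCSP(\bG)$ is a structure $\bR$ with positive weights $w_i(\bv)$ on its tuples. The task is to find $h\colon V\to D$ minimizing $\sum_i\sum_{\bv\in r_i}w_i(\bv)f_i(h(\bv))$.

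\subsection{Polymorphisms, Siggers pairs}

The \emph{product} of two structures has the Cartesian product of their domains as its domain. A tuple belongs to its $i$-th relation if both of its projections belong to the respective $i$-th relations. An $n$-ary \emph{polymorphism} of $\bG$ is a homomorphism $\bG^n\to\bG$.

\begin{definition}[\cite{KRT}]
A language $\bG$ \emph{admits a Siggers pair} $(g,s)$ if $g$ is a unary polymorphism of $\bG$ with $g\circ g=g$, and $s$ is a 6-ary polymorphism of the substructure induced on $g(D)$ such that, for all $x,y\in g(D)$, we have $s(x,\dots,x)=x$ and
\begin{equation}\label{eq:sig}
s(x,x,x,x,y,y)=s(x,y,x,y,x,x),\qquad s(y,y,x,x,x,x)=s(x,x,y,x,y,x).
\end{equation}
We call $\bG$ a \emph{BJK language} if $\CSP(\bG)$ is tractable or $\bG$ admits no Siggers pair.
\end{definition}

By~\cite{Bul17,Zhuk} every language is a BJK language. We will not use this fact.

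\subsection{Hybrid (V)CSP setting}

A \emph{structural restriction} is a class $\cH$ of structures. The problems $\CSP_\cH(\bG)$ and $\VCSP_\cH(\bG)$ are obtained by allowing only instances with $\bR\in\cH$.

\begin{definition}[\cite{KRT}]
The restriction $\cH$ is \emph{effective} for a class of (valued) languages if, for some $\bG$ in the class, the unrestricted problem is NP-hard and the restricted one is tractable. It is \emph{ineffective} if, for every $\bG$ in the class, the two problems are both tractable or both NP-hard.
\end{definition}

\section{Our Results}\label{sec:results}

The statements involve two more notions from~\cite{KRT}.

\begin{definition}
A restriction $\cH$ is \emph{up-closed} if $\bR'\to\bR$ and $\bR\in\cH$ imply $\bR'\in\cH$.

A coloring of the elements of $\bR$ is \emph{improper} if there is one color such that every $r_i$ has a tuple with all entries of that color. Otherwise it is \emph{proper}. The \emph{chromatic number} $\chi(\bR)$ is the least number of colors in a proper coloring, or $\infty$ if there is none. We put $\chi(\cH)=\sup_{\bR\in\cH}\chi(\bR)$.
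\end{definition}

\begin{theorem}\label{thm:eff}
If $\chi(\cH)<\infty$ and some arity $n_i$ is at least $2$, then $\cH$ is effective for BJK languages.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $\cH$ be up-closed with $\chi(\cH)=\infty$. Then $\CSP_\cH(\bG)$ is NP-hard for every language $\bG$ that admits no Siggers pair. In particular, $\cH$ is ineffective for BJK languages.
\end{theorem}

\begin{theorem}\label{thm:val}
Let $\cH$ be up-closed with $\chi(\cH)=\infty$. Then $\cH$ is ineffective for conservative valued languages.
\end{theorem}

\begin{remark}
In~\cite{KRT}, Theorem~\ref{thm:val} has the extra assumption that $\cH$ is closed under arbitrary changes of the unary relations. The applications given there (ordered CSPs, minor-closed families, independent sets) use only the statements of the three theorems, so we do not repeat them.
\end{remark}

\section{Proof of Theorem~\ref{thm:eff}}\label{sec:eff}

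Assume that $n_1\ge2$, and let $m=\max\{3,\chi(\cH)\}$. As in~\cite{KRT}, take $D=[k]\times[m]$, and let $\varrho_i$ consist of all $n_i$-tuples except the constant tuples $(a,\dots,a)$ with $a\in\{i\}\times[m]$.

\begin{itemize}
\item {\bf Tractability of $\CSP_\cH(\bG)$.} Let $c\colon V\to[m]$ be a proper coloring of $\bR\in\cH$. For each color $j$ choose $i(j)$ so that no tuple of $r_{i(j)}$ is colored entirely with $j$. Then $v\mapsto(i(c(v)),c(v))$ is a homomorphism $\bR\to\bG$, so the answer is always yes.

\item {\bf Hardness of $\CSP(\bG)$.} Suppose that $\bG$ admits a Siggers pair $(g,s)$, and put $A=\{1\}\times[m]$. An element $a$ lies in $A$ if and only if $(a,\dots,a)\in\varrho_i$ for all $i\ne1$. Two elements $a,b\in A$ differ if and only if $(a,b,\dots,b)\in\varrho_1$. So $g$ permutes $A$, and $g\circ g=g$ shows that it fixes $A$ pointwise. By the same two observations, $s$ restricts to a polymorphism of the complete graph on $A$.

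Every polymorphism of a complete graph with at least three vertices is a projection followed by a permutation~\cite{GL}. As $s(x,\dots,x)=x$, the operation $s$ is a projection on $A$. But the first identity in~\eqref{eq:sig} excludes the coordinates $2,4,5,6$, and the second excludes $1,2,3,5$. Hence $\bG$ admits no Siggers pair. It is therefore a BJK language, and $\CSP(\bG)$ is NP-hard by Theorem~\ref{thm:main} applied to the class of all structures. \qed
\end{itemize}

\section{Constructing an auxiliary graph}\label{sec:graph}

Fix a language $\bG=(D,\varrho_1,\dots,\varrho_k)$ and a structure $\bR=(V,r_1,\dots,r_k)$. We will define a finite non-bipartite graph $K_\bR$, possibly with loops, that has the following property.

\begin{proposition}\label{prop:red}
If $\cH$ is up-closed and $\bR\in\cH$, then $K_\bR$-coloring reduces in polynomial time to $\CSP_\cH(\bG)$.
\end{proposition}

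\subsection{Construction of $K_\bR$}

Define $\alpha,\beta\colon D^3\to D^6$ by
\[
\alpha(x,y,z)=(x,x,y,y,z,z),\qquad \beta(x,y,z)=(y,z,x,z,x,y).
\]
Read coordinate by coordinate, they list the six arcs of a triangle on $x,y,z$. Call a family $s=(s_v)_{v\in V}$ of 6-ary operations on $D$ \emph{compatible} if $(\ba,v)\mapsto s_v(\ba)$ is a homomorphism $\bG^6\times\bR\to\bG$.

The vertices of $K_\bR$ are all families $(p_v)_{v\in V}$ of ternary operations on $D$. Each compatible family $s$ gives an edge from $s\circ\alpha=(s_v\circ\alpha)_{v\in V}$ to $s\circ\beta=(s_v\circ\beta)_{v\in V}$.

This relation is symmetric. Indeed, the coordinate permutation $\pi=(1\,3)(2\,5)(4\,6)$ is an automorphism of $\bG^6$ with $\pi\circ\alpha=\beta$ and $\pi\circ\beta=\alpha$, so $s\circ\pi$ is compatible and gives the reversed edge.

The graph is not bipartite. If all $s_v$ equal the $j$-th projection, then $s$ is compatible. The choices $j=1,2,4$ give edges $xy$, $xz$, $yz$ between the constant families of the three ternary projections.

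\subsection{Proof of Proposition~\ref{prop:red}}

Given a graph $G$, orient its edges arbitrarily. Take a copy $\{u\}\times D^3$ of the set $D^3$ for each vertex $u$, and a copy $\{e\}\times\bG^6$ of the structure $\bG^6$ for each edge $e$. For every edge $e=(u,w)$ and every $\bx\in D^3$, identify $(e,\alpha(\bx))$ with $(u,\bx)$, and $(e,\beta(\bx))$ with $(w,\bx)$. Let $\bB$ be the resulting structure, whose tuples are the images of the tuples of the copies of $\bG^6$. The reduction outputs $\bB\times\bR$. This takes polynomial time, and the output is in $\cH$ because it projects onto its second factor $\bR$.

A map $h$ from the domain of $\bB\times\bR$ to $D$ is the same thing as a choice of families
\[
p^u_v(\bx)=h((u,\bx),v),\qquad s^e_v(\ba)=h((e,\ba),v)
\]
such that $s^e\circ\alpha=p^u$ and $s^e\circ\beta=p^w$ for every edge $e=(u,w)$. It is a homomorphism to $\bG$ exactly when every $s^e$ is compatible. Given the families $p^u$, such families $s^e$ exist exactly when $u\mapsto p^u$ sends edges of $G$ to edges of $K_\bR$. Thus $\bB\times\bR\to\bG$ if and only if $G\to K_\bR$. \qed

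\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

It remains to exclude loops. Let $N=|D|^{|D|^6}$ be the number of 6-ary operations on $D$.

\begin{proposition}\label{prop:loop}
If $\chi(\bR)>N$ and $K_\bR$ has a loop, then $\bG$ admits a Siggers pair.
\end{proposition}

We first deduce the theorem. Suppose that $\bG$ admits no Siggers pair, and choose $\bR\in\cH$ with $\chi(\bR)>N$. Then $K_\bR$ is loopless and non-bipartite, so $\CSP_\cH(\bG)$ is NP-hard by Theorem~\ref{thm:HN} and Proposition~\ref{prop:red}. Hence $\CSP(\bG)$ is NP-hard as well. For any other BJK language $\CSP(\bG)$ is tractable, and so is its restriction $\CSP_\cH(\bG)$.

\begin{proof}[Proof of Proposition~\ref{prop:loop}]
A loop is given by a compatible family with $s_v\circ\alpha=s_v\circ\beta$ for all $v\in V$. Color each $v$ with $s_v$. This coloring is improper, so there is an operation $t$ such that every $r_i$ has a tuple with all entries colored $t$. Compatibility at that tuple says that $t$ preserves $\varrho_i$. Thus $t$ is a polymorphism of $\bG$, and $t\circ\alpha=t\circ\beta$.

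We now normalize $t$ in the usual way. The map $\eta(x)=t(x,\dots,x)$ is a unary polymorphism. Since $D$ is finite, $\eta^{2n}=\eta^n$ for some $n\ge1$. Let $g=\eta^n$, and let $t'$ be the restriction of $\eta^{2n-1}\circ t$ to $g(D)^6$. Then $g\circ g=g$, and $t'$ takes its values in $g(D)$, so it is a polymorphism of the substructure induced on $g(D)$. On this set $t'(x,\dots,x)=\eta^{2n}(x)=x$ and $t'\circ\alpha=t'\circ\beta$. Evaluating the last identity at $(x,x,y)$ and at $(y,x,x)$ gives~\eqref{eq:sig}. So $(g,t')$ is a Siggers pair.
\end{proof}

\section{Proof of Theorem~\ref{thm:val}}\label{sec:val}

Here we do use a lifted language, following~\cite{KRT}. We first recall the classification of conservative languages.

\begin{definition}
An \emph{STP/MJN system} on a set consists of binary operations $\sqcap,\sqcup$ and ternary operations $F_1,F_2,F_3$ with two properties:
\begin{itemize}
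\item[(i)] $(a\sqcap b,a\sqcup b)$ is always a rearrangement of $(a,b)$, and $(F_j(a,b,c))_{j\in[3]}$ is always a rearrangement of $(a,b,c)$;
\item[(ii)] on each two-element subset, either $\sqcap$ and $\sqcup$ are commutative, or $F_1,F_2$ are the majority operation and $F_3$ is the minority operation.
\end{itemize}
A valued language \emph{admits} the system if each of its functions $f$ satisfies
\begin{equation}\label{eq:mm}
f(\bx\sqcap\by)+f(\bx\sqcup\by)\le f(\bx)+f(\by),\qquad
\sum_{j=1}^3 f(F_j(\bx,\by,\bz))\le f(\bx)+f(\by)+f(\bz)
\end{equation}
for all tuples $\bx,\by,\bz$ of finite cost, the operations being applied coordinatewise.
\end{definition}

\begin{theorem}[\cite{KZ}]\label{thm:KZ}
The VCSP of a conservative valued language is tractable if the language admits an STP/MJN system, and NP-hard otherwise.
\end{theorem}

Let $\bG=(D,f_1,\dots,f_k)$ be conservative. If it admits a system, both problems are tractable. So assume that it admits none. We show that $\VCSP_\cH(\bG)$, and hence $\VCSP(\bG)$, is NP-hard.

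Let $M$ be the number of systems on $D$, and take a member of $\cH$ with chromatic number above $M+k$. Let $\bR=(V,r_1,\dots,r_k)$ be its substructure induced on the elements that lie in all unary relations. Then $\bR\in\cH$ by up-closedness, and every unary relation of $\bR$ equals $V$. Moreover $\chi(\bR)>M$. Indeed, a proper coloring of $\bR$ extends to a proper coloring of the original structure with at most $k$ new colors: color each deleted element by a unary relation that misses it.

Let $\mathbf\Lambda$ be the conservative language on $D\times V$ that consists of all $\{0,1\}$-valued unary functions and, for all $i\in[k]$ and $\bv\in r_i$, the function
\[
f_i^{\bv}\big((a_1,u_1),\dots,(a_{n_i},u_{n_i})\big)=
\begin{cases}
f_i(a_1,\dots,a_{n_i})&\text{if }(u_1,\dots,u_{n_i})=\bv,\\
\infty&\text{otherwise.}
\end{cases}
\]

\begin{itemize}
\item {\bf $\VCSP(\mathbf\Lambda)$ is NP-hard.} Suppose that $\mathbf\Lambda$ admits a system. By (i) it restricts to each set $D\times\{v\}$, and so gives a system on $D$, which we use as the color of $v$. Since $\chi(\bR)>M$, there is a system $\tau$ such that every $r_i$ has a tuple $\bv$ colored entirely with $\tau$. The inequalities~\eqref{eq:mm} for $f_i^{\bv}$ are then the inequalities~\eqref{eq:mm} for $f_i$ and $\tau$. So $\bG$ admits $\tau$, a contradiction. Theorem~\ref{thm:KZ} now gives the claim.

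\item {\bf $\VCSP(\mathbf\Lambda)$ reduces to $\VCSP_\cH(\bG)$.} In an assignment of finite cost, a term $f_i^{\bv}$ forces the second coordinate of its $j$-th variable to be $v_j$. If some variable is forced in two different ways, all assignments have infinite cost. A variable that is never forced occurs only in unary terms, so we optimize it separately and delete it.

Each remaining variable $x$ has one forced value $\varphi(x)\in V$. Replace every term $f_i^{\bv}$ by $f_i$. Replace every other term $q(x)$ by the function $a\mapsto q(a,\varphi(x))$ applied to $x$; this function belongs to $\bG$ by conservativity. Merge repeated terms by adding their weights. The result is an instance of $\VCSP(\bG)$, and each of its optimal assignments $h$ gives an optimal assignment $x\mapsto(h(x),\varphi(x))$ of the original instance. Since the unary relations of $\bR$ equal $V$, the map $\varphi$ is a homomorphism from the structure of the new instance to $\bR$. That structure therefore lies in $\cH$. \qed
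\end{itemize}

\end{document}
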